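\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Conj}[Thm]{Conjecture}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\oV}{\overline{V}}

\begin{document}
\title{Geometric transitions that no choice of mirrors reverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a three-dimensional counterexample to the conjecture, going back to Morrison, that the mirrors of Calabi--Yau manifolds related by a geometric transition are related by a transition in the opposite direction.
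A quotient of the Gross--Popescu threefold is the smoothing in three geometric transitions, and all four threefolds involved have mirrors.
However these mirrors are chosen, at most one of the three transitions is reversed, even after deformations and flops.
\end{abstract}

\maketitle

\section{Introduction}

Morrison \cite{Mor} suggested that mirror symmetry should turn the web of Calabi--Yau manifolds upside down.
The arrows of this web are the geometric transitions $\hX\to X\rightsquigarrow\tX$, in which $\hX$ is contracted birationally to a normal projective variety $X$ and $X$ is smoothed to $\tX$.
The proposal is commonly stated in the following form, which is the starting point of the work of Kanazawa and Lau.

\begin{Conj}[{\cite{Mor}, as stated in \cite[Conjecture 1.1]{KL}}]\label{conj}
If $\hX\to X\rightsquigarrow\tX$ is a geometric transition between Calabi--Yau manifolds which have mirrors, then there is a geometric transition from the mirror of $\tX$ to the mirror of $\hX$.
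\end{Conj}

There is a great deal of evidence for it.
It comes from nested reflexive polytopes and related toric constructions \cite{Mor,Fre,LLY}, from tropical conifolds \cite{CM}, and from the SYZ duality of generalized and orbifolded conifolds \cite{KL}.
The conjecture is also the basis of the mirror construction for complete intersections in Grassmannians \cite{BCKS}.

Two cautions are known.
The reversed transition may involve singularities of a different type \cite{Dav}.
A Calabi--Yau threefold may also have several mirrors which are not birational \cite{Rod,HT}, so that ``the mirror'' involves a choice.
A counterexample that depends on a poor choice would say little.
The real question is whether mirrors \emph{can} be chosen so that Conjecture \ref{conj} holds, and we show that they cannot.

\begin{Thm}\label{main}
There are projective Calabi--Yau threefolds $\tX,\hX_2,\hX_4,\hX_8$, with Hodge numbers $(h^{1,1},h^{2,1})$ equal to $(2,2)$, $(5,1)$, $(17,1)$, $(65,1)$, and geometric transitions
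$$
\hX_e\longrightarrow X_e\rightsquigarrow \tX\qquad(e=2,4,8)
$$
with the following properties.
\begin{enumerate}
\item Each of the four threefolds has a mirror.
\item Let $Y$ be any mirror of $\tX$, and let $Y_e$ be any Calabi--Yau threefold with the Hodge numbers mirror to those of $\hX_e$.
Then there is a geometric transition from $Y$ to $Y_e$ for at most one value of $e$.
This remains true if, for each $e$ separately, $Y$ may first be changed by deformations and flops.
\end{enumerate}
In particular Conjecture \ref{conj} is false for every choice of mirrors.
\end{Thm}

Here a mirror is a Hodge-theoretic one: the Hodge numbers are exchanged, and the periods at a large complex structure limit compute the genus zero Gromov--Witten invariants of the mirror (Definition \ref{def:mirror}).
Part (2) therefore applies to any stronger notion as well.
Morrison also gave a finer, local conjecture, attached to one chosen large complex structure limit \cite[\S4]{Mor}.
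Theorem \ref{main} does not contradict that version. It shows that the choice of a limit cannot be removed from it (Section \ref{sec:discussion}).

The threefold $\tX$ is the quotient by $\Z/8$ of the threefold $V$ of Gross and Popescu \cite{GP}, which is fibered by $(1,8)$-polarized abelian surfaces.
Gross and Pavanelli \cite{GPa} proposed $\tX$ and $V$ as a mirror pair, and Hosono and Takagi \cite{HT} studied the periods and their predictions in detail.
For part (1) we have to prove that these periods compute the invariants of $V$.
We do so by the specialization method of \cite{BCKS}, using Wang's mirror theorem without convexity \cite{Wan}.

The main point is part (2), since we have no list of the mirrors of $\tX$.
We reconstruct the movable cone of an arbitrary mirror from the boundary of the moduli space of $\tX$, by continuing the periods along boundary curves.
Every crossing of that boundary lies on a curve whose monodromy logarithm has square zero.
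This leaves room for only one birational contraction, and one contraction can account for only one of the three transitions.

\subsection*{Structure of Paper}
The threefolds and the transitions are constructed in Section \ref{sec:geometry}.
Section \ref{sec:mirrors} proves Theorem \ref{main}(1), and Section \ref{sec:obstruction} proves Theorem \ref{main}(2).
Section \ref{sec:discussion} explains what remains of the conjecture.

\section{The Gross--Popescu threefold and its transitions}\label{sec:geometry}

A Calabi--Yau threefold is a smooth complex projective threefold with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$.
A node is an ordinary double point.

\subsection{The family $V_w$}
Let $\xi_k$, $k\in\Z/8$, be coordinates on $\PP^7$.
The cyclic shift $\sigma$ and the diagonal map $\tau:\xi_k\mapsto e^{2\pi ik/8}\xi_k$ generate a group $G\cong(\Z/8)^2$ of projective transformations.
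For $w\in\PP^2$ let $\oV_w\subset\PP^7$ be defined by the four quadrics
$$
F_j=\tfrac{w_0}{2}(\xi_j^2+\xi_{j+4}^2)+w_1(\xi_{j+1}\xi_{j-1}+\xi_{j+3}\xi_{j+5})+w_2\,\xi_{j+2}\xi_{j-2}\qquad(j\in\Z/4).
$$
We use the following facts.

\begin{Thm}[{\cite[\S6]{GP}, see also \cite[\S\S2--3]{HT}}]\label{GP}
\hfill
\begin{enumerate}
\item For general $w$ the singular locus of $\oV_w$ consists of $64$ nodes.
They form the $G$-orbit of $[0:p_1:p_2:p_3:0:-p_3:-p_2:-p_1]$, where $w=[2p_1p_3:-p_2^2:p_1^2+p_3^2]$.
\item The two $G$-equivariant small resolutions $V_w$ are Calabi--Yau threefolds with $h^{1,1}=h^{2,1}=2$, and $G$ acts freely on them.
The nef cone of each is spanned by the hyperplane class $H$ and the class $A$ of an abelian surface.
One has $A^2=0$ and $H^2A=16$, and $A$ has degree $1$ on the exceptional curves.
\item The normalizer of $G$ acts on the family and induces $\mathrm{SL}_2(\Z/8)$ on $G$.
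\item The quartic $Q=\{2w_1^4=w_0w_2(w_0^2+w_2^2)\}$ is a Fermat curve in the coordinates $w_0+w_2$, $w_0-w_2$, $2w_1$.
The discriminant of the family consists of $Q$, the three lines $w_1(w_0^2-w_2^2)=0$, and the twelve hyperflex tangents of $Q$.
The normalizer is transitive on the three lines and on the twelve tangents.
\item Over a general point of the tangent $w_0=0$, the singular locus of $\oV_w$ consists of $72$ nodes.
\end{enumerate}
\end{Thm}

We fix one of the two families of small resolutions and put $\tX=V_w/\langle\tau\rangle$.
Its Hodge numbers are $(2,2)$, so $H^3(\tX,\Q)=H^3(V_w,\Q)$.

\subsection{A toric model of the special fiber}
Let $\oV_0$ be the fiber over $w=[0:1:\psi]$, with $\psi$ general.
Its nodes are the orbit in Theorem \ref{GP}(1), with $p_3=0$, and the eight coordinate points.
For $j\in\Z/8$ put
$$
P_j=\{j-1,j,j+1,j+4\},\qquad \Pi_j=\{\xi_k=0 \text{ for } k\in P_j\}\cong\PP^3 .
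$$
Then $\Pi_j\cap\oV_0$ is a smooth quadric surface, and each of the $64$ nodes lies on exactly one $\Pi_j$.

Grade $\C[x_k,y_j]_{k,j\in\Z/8}$ by the free group on $H,S_0,\dots,S_7$, so that $y_j$ has degree $S_j$ and $\xi_k=x_k\prod_{j:k\in P_j}y_j$ has degree $H$.
Let $\cP\to\PP^7$ be the toric orbifold given by the stability condition $\theta=H-\sum\epsilon_jS_j$, with small general $\epsilon_j>0$.
Its polytope is the simplex truncated along the faces $\Pi_j$.
In particular,
\begin{equation}\label{stab}
\text{for each $j$, the variables $x_k$ with $k\in P_j$ have no common zero on $\cP$.}
\end{equation}
Removing the common factors from the $F_j$ gives
$$
f_j=x_{j+1}x_{j-1}y_j^2+x_{j+3}x_{j+5}y_{j+4}^2+\psi\,x_{j+2}x_{j-2}y_{j+2}y_{j-2}\qquad(j\in\Z/4).
$$
Up to rescaling, these are general trinomials in the given monomials.
By inspection, for $1\le n\le 4$ one cannot make $n$ of them vanish identically by setting $n$ variables to zero.
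Bertini's theorem on each coordinate stratum then shows that they define an irreducible complete intersection in $\C^{16}$.
Let $Z\subset\cP$ be their zero locus.

\begin{Prop}\label{toric}
The map $Z\to\oV_0$ is a small resolution of all $72$ nodes.
On the exceptional curve over $[1:0:\dots:0]$, the classes $S_2,S_3,S_5,S_6$ have degrees $\pm(1,-1,-1,1)$ and the other $S_j$ have degree zero.
\end{Prop}

\begin{proof}
We compute the fiber over a point $p$.
Let $J=\{j:p\in\Pi_j\}$, and normalize $y_j=1$ for $j\notin J$.
If $J$ is empty, the map is a local isomorphism.
Up to $\sigma$ and the symmetry $\xi_k\mapsto\xi_{3k}$, three cases remain.

Suppose $J=\{0\}$. Then $y_0=0$, and $f_1,f_2,f_3$ become linear forms in $x_7,x_0,x_1,x_4$.
They are the differentials of $F_1,F_2,F_3$ at $p$, while $dF_0$ is nonzero along $\Pi_0$.
So the fiber is a point if $p$ is smooth and is $\PP^1$ if $p$ is a node.

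Suppose $J=\{0,1\}$, so that only $\xi_3$ and $\xi_6$ are nonzero. On the fiber the equations are
$$
x_3x_5+\psi x_2x_6=x_4x_6+\psi x_3x_7=x_1x_3+x_5x_7=x_2x_4+x_0x_6=0 .
$$
They express $x_5,x_4,x_1,x_0$ through $x_2$ and $x_7$.
By \eqref{stab} both $x_2$ and $x_7$ are nonzero. Hence $y_0=y_1=0$ and the fiber is a point.

Suppose $p=[1:0:\dots:0]$, so $J=\{2,3,5,6\}$. With $x_0=1$, three of the equations read
$$
x_2=-x_4x_6y_5^2-\psi x_3x_7y_3,\quad
x_6=-x_2x_4y_3^2-\psi x_1x_5y_5,\quad
\psi x_4=-x_1x_3y_2^2-x_5x_7y_6^2 .
$$
The first shows that $x_2x_6y_2y_6$ lies in the ideal $(\xi_3,\xi_6)$. So the remaining equation is $x_1x_7+x_3x_5=0$ on the fiber.
If one of these four variables vanishes, then so does one of the pairs $(x_1,x_3)$, $(x_3,x_7)$, $(x_1,x_5)$, $(x_5,x_7)$.
Using $\xi_4=x_4y_3y_5=0$, the displayed equations then contradict \eqref{stab} for $j=2,3,5,6$ respectively.
Thus all four are nonzero and can be normalized.
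There remains a $\C^*$ acting on $(y_2,y_3,y_5,y_6)$ with weights $(1,-1,-1,1)$.
The fiber is given by $y_2=y_6=0$ or by $y_3=y_5=0$, according to $\theta$, and it is $\PP^1$.

All stabilizers are trivial.
So $Z$ is a Cohen--Macaulay variety which is isomorphic to $\oV_0$ away from the nodes and has a curve over each node.
It is therefore normal, and it is a small resolution.
\end{proof}

Put $S=\sum_jS_j$. This $G$-invariant divisor on $\oV_0$ is Cartier at the coordinate points and is not Cartier at the other $64$ nodes.
So $S$ and $-S$ determine two projective $G$-equivariant partial resolutions $V_0\to\oV_0$, each with eight nodes.
The $64$ nodes persist for nearby $w$ and can be resolved simultaneously and equivariantly.
Hence the two varieties $V_0$ are smoothed, $G$-equivariantly, by the two small resolutions $V_w$.

In particular there is a conifold transition $Z\to V_0\rightsquigarrow V$, where $V$ denotes the resolution $V_w$ on which $H-\epsilon S$ is ample.
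It contracts eight curves $C_0,\dots,C_7$, so $\chi(Z)=16$.
The classes $H,S_0,\dots,S_7$ are independent on $Z$, as one sees from the curves over the $64$ nodes.
The vanishing spheres have nonzero periods, so $h^{2,1}(Z)\le1$.
We conclude that
\begin{equation}\label{hodgeZ}
h^{1,1}(Z)=9,\qquad h^{2,1}(Z)=1,\qquad H^2(V,\Q)=\langle C_k\rangle^\perp=\langle H,S\rangle,
\end{equation}
and that the eight vanishing spheres span a line in $H_3(V,\Q)$.

\subsection{The three transitions}
Consider the cyclic groups of order eight
$$
G_8=\langle\tau\rangle,\qquad G_4=\langle\tau\sigma^4\rangle,\qquad G_2=\langle\tau\sigma^2\rangle .
$$
They are indexed by $e=|G_e\cap\langle\tau\rangle|$.

\begin{Prop}\label{transitions}
For $e=2,4,8$ there is a geometric transition $\hX_e\to X_e\rightsquigarrow\tX$ with $X_e=V_0/G_e$, $h^{1,1}(\hX_e)=e^2+1$ and $h^{2,1}(\hX_e)=1$.
\end{Prop}

\begin{proof}
By Theorem \ref{GP}(3), an element of the normalizer conjugates $G_e$ to $\langle\tau\rangle$.
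So for one of the two choices of $V_0$, the smoothing $V_w/G_e$ of $X_e$ belongs to the family $\tX$.

The divisor $S_0+S_2+S_4+S_6$ is $G_e$-invariant, and by Proposition \ref{toric} it is not Cartier at any node of $V_0$.
It determines an equivariant projective small resolution $Z'\to V_0$, which differs from $Z$ by flops.
The group $G$ preserves the volume form, because it acts freely on $V_w$.
Let $\hX_e$ be a projective crepant resolution of $Z'/G_e$ \cite{BKR}.

The only involution in $G_e$ is $\tau^4$.
Its fixed locus in $\PP^7$ is given by $\xi_{\mathrm{odd}}=0$ or $\xi_{\mathrm{even}}=0$, and it meets $\oV_0$ exactly in the coordinate points.
So a subgroup of $G_e$ has fixed points on $Z'$ only if it lies in $\langle\tau\rangle$.
In that case its fixed locus is $Z'$, eight rational curves, or sixteen points, and has Euler number $16$.
The McKay correspondence gives $\chi(\hX_e)=\frac18\cdot16e^2=2e^2$ and $H^3(\hX_e,\Q)=H^3(Z',\Q)^{G_e}$.
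The unique deformation of $Z'$ is given by $\psi$ (it is nontrivial by the period computed in Proposition \ref{mirrorXe}), and it is $G_e$-equivariant. So $h^{2,1}(\hX_e)=1$.
\end{proof}

\begin{Lem}\label{smoothing}
Let $G'\subset G$ be a proper subgroup and let $w$ be general.
Then $\oV_w/G'$ can be smoothed to $M/G'$, where $M$ is a smooth intersection of four quadrics on which $G'$ acts freely.
\end{Lem}

\begin{proof}
The contraction $V_w/G'\to\oV_w/G'$ has at least two exceptional curves, and they all have the same rational homology class.
So they satisfy a relation with no zero coefficient, and a smoothing exists by \cite{Fri,Tia}.
The \'etale cover $\oV_w$ deforms along with it, and a small deformation of $\oV_w$ is again an intersection of four quadrics.
\end{proof}

\section{Construction of the mirrors}\label{sec:mirrors}

\subsection{Hodge-theoretic mirrors}
Let $Y$ be a Calabi--Yau threefold with genus zero Gromov--Witten invariants $N_\beta$, where $\beta$ is taken modulo torsion. For $t\in H^2(Y,\C)$ put
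$$
\Phi_Y(t)=\frac{t^3}{6}+\frac{1}{(2\pi i)^3}\sum_{\beta\neq0}N_\beta e^{2\pi i\,t\cdot\beta},\qquad
\cJ_Y(t)=1+t+\partial\Phi_Y+(t\cdot\partial\Phi_Y-2\Phi_Y)\,\pt .
$$
Thus $\cJ_Y$ takes values in $H^{\ev}(Y,\C)$, and up to powers of $2\pi i$ it is the small $J$-function:
$$
\cJ_Y(t)=e^t\Big(1+\sum_{\beta\ne0} N_\beta e^{2\pi i\,t\cdot\beta}\Big(\frac{\beta}{(2\pi i)^2}-\frac{2\,\pt}{(2\pi i)^3}\Big)\Big).
$$
A \emph{complete family} for $X$ is a smooth projective family of deformations of $X$, over a smooth variety of dimension $r=h^{2,1}(X)$, with generically bijective Kodaira--Spencer map.

\begin{Def}\label{def:mirror}
We call $Y$ a mirror of $X$ if $h^{1,1}$ and $h^{2,1}$ are exchanged and there exist
\begin{enumerate}
\item a complete family for $X$, and a point of a normal crossing compactification of its base at which the boundary is $z_1\cdots z_r=0$;
\item a basis $D_1,\dots,D_r$ of $H^2(Y,\Q)$ consisting of nef classes, and a mirror map $t=\frac{1}{2\pi i}\sum D_k\log z_k+(\text{holomorphic})$;
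\item a flat identification of $H^3$ of the fibers near that point with $H^{\ev}(Y,\C)$, under which $H^{3,0}$ is spanned by the convergent series $\cJ_Y(t)$.
\end{enumerate}
\end{Def}

Condition (3) says that the periods of a holomorphic $3$-form and the components of $\cJ_Y(t)$ span the same space of functions.
The monodromy logarithms are then the cup products with the $D_k$.

\subsection{A family of quadrics}
Let $\rho$ run over the sixteen variables $x_k,y_j$, and let $D_\rho\in H^2(\cP,\Q)$ be their degrees.
Divide them into four groups $R_j=\{x_j,x_{j+4},y_j,y_{j+4}\}$.
Then $L_j=\sum_{\rho\in R_j}D_\rho$ is the degree of $f_{j+2}$. Put
$$
m_{x_k}=\frac{\xi_{k+1}\xi_{k-1}}{\xi_{k+2}\xi_{k-2}},\qquad m_{y_j}=\frac{\xi_j^2}{\xi_{j+2}\xi_{j-2}} .
$$
The relations among these monomials are generated by $\prod_km_{x_k}=1$ and $m_{y_j}=\prod_{k\in P_j}m_{x_k}$.
So they are the relations $\prod m_\rho^{D_\rho\cdot\beta}=1$, for $\beta$ in the lattice dual to $\langle H,S_j\rangle$.

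Let $M_a\subset\PP^7$ be the intersection of the four quadrics $\xi_{j+2}\xi_{j-2}\big(1-\sum_{\rho\in R_j}a_\rho m_\rho\big)$, with its residue form $\Omega$.
These are the general quadrics with the same $\tau$-weights as the $F_j$.
So the general $M_a$ is smooth, by Lemma \ref{smoothing} for $G'=\langle\tau\rangle$.
On the \emph{symmetric locus} $a_{x_k}=a'$, $a_{y_j}=a''$ we have $M_a=\oV_w$ with $w=[-2a'':-a':1]$.

Write $a^\beta=\prod a_\rho^{D_\rho\cdot\beta}$.
Integrating over the torus $|\xi_k|=1$ and taking residues in $\xi_4,\dots,\xi_7$ shows that
$$
\varpi(a)=\sum_{\beta:\ D_\rho\cdot\beta\ge0}\frac{\prod_j(L_j\cdot\beta)!}{\prod_\rho(D_\rho\cdot\beta)!}\,a^\beta
$$
is a period of $M_a$. Throughout, cycles have complex coefficients.

\begin{Lem}\label{restrict}
Suppose that $M_{a^0}$ has only nodes, and that a period of the smooth fibers extends holomorphically to a neighborhood of $a^0$.
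Then it is the integral of $\Omega$ over a cycle in the smooth locus of $M_{a^0}$, transported to the nearby fibers.
\end{Lem}

\begin{proof}
The cycles whose period vanishes identically form a local subsystem, which has a complement by semisimplicity.
Choose the cycle $\gamma$ in that complement. Then $\gamma$ is invariant under the monodromy of a general disc through $a^0$.
By the Picard--Lefschetz formula, $\sum n_k\langle\gamma,\delta_k\rangle\delta_k=0$, where the $\delta_k$ are the vanishing spheres and $n_k>0$.
Pairing with $\bar\gamma$ gives $\langle\gamma,\delta_k\rangle=0$ for all $k$.
So $\gamma$ can be moved off the vanishing spheres.
\end{proof}

\subsection{A mirror of $\hX_e$}

\begin{Prop}\label{mirrorXe}
Let $|G'|=64/e^2$. Then the threefold $M/G'$ of Lemma \ref{smoothing} is a mirror of $\hX_e$.
\end{Prop}

\begin{proof}
It has Picard number one and Euler number $-128/|G'|=-2e^2$, so the Hodge numbers are exchanged.
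At $a'=-1/\psi$, $a''=0$ we have $\varpi=\sum_n\binom{2n}{n}^4z^n$ with $z=\psi^{-8}$.
By Lemma \ref{restrict} this is a period of $Z'$, and hence of $\hX_e$.
It is annihilated by $\vartheta^4-16z(2\vartheta+1)^4$, where $\vartheta=z\partial_z$.
The monodromy of this operator is Zariski dense in $\mathrm{Sp}_4$, and $b_3(\hX_e)\le 4$. So the periods are exactly its solutions.
By Givental's theorem \cite{Giv}, the solutions are spanned by the components of $\varpi\cJ_M(t)$.
Finally, genus zero stable maps lift to \'etale covers, so $\Phi_{M/G'}=\Phi_M/|G'|$.
\end{proof}

\subsection{A mirror of $\tX$}

\begin{Prop}\label{mirrorX}
The threefold $V$ is a mirror of $\tX$.
The mirror map is
$$
2\pi i\,t=(8H-4S)\log a'+S\log a''+(\text{holomorphic}),
$$
in a region where $\operatorname{Im}t$ is large and nearly proportional to $\theta_0=H-\epsilon S$.
\end{Prop}

\begin{proof}
Choose the stability condition $\theta$ close to $\theta_0$, and let $\iota:Z\to\cP$ be the inclusion.
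By \eqref{hodgeZ} and hard Lefschetz, $\iota^*$ is surjective and $\iota_*$ is injective on even cohomology.

\emph{Step 1: the $I$-function of $Z$.}
The $L_j$ are not nef, so we use \cite[Theorem 1.1]{Wan}.
It provides a series $I=a^{D}\sum_\beta I_\beta a^\beta$, where $a^D=\prod a_\rho^{D_\rho}$.
The class $I_\beta\in H^{\ev}(Z,\Q)$ is an explicit multiple of a localized top Chern class on
$$
Z_\beta=Z\cap\{\rho=0\text{ whenever }D_\rho\cdot\beta<0\},
$$
and it satisfies
\begin{equation}\label{Ibeta}
\iota_*I_\beta=\frac{\prod_j\prod_{k=0}^{L_j\cdot\beta}(L_j+k)}{\prod_\rho\prod_{k=1}^{D_\rho\cdot\beta}(D_\rho+k)},
\end{equation}
with the usual convention for products with a negative upper limit.
Let $I^{(0)}$ and $I^{(1)}$ be the parts of $\sum I_\beta a^\beta$ in $H^0$ and $H^2$.
Then $I^{(0)}=\varpi$.
As $\sum D_\rho=\sum L_j$, the theorem says that, up to powers of $2\pi i$,
\begin{equation}\label{IJ}
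I=\varpi\,\cJ_Z(t),\qquad 2\pi i\,t=\sum D_\rho\log a_\rho+I^{(1)}/\varpi .
\end{equation}
The coefficients \eqref{Ibeta} grow at most exponentially.
So these series converge when $\operatorname{Im}t$ is deep in the ample cone of $\cP$.

\emph{Step 2: the components of $I$ are periods of $M_a$.}
Consider the twenty vectors $\nu=(\mathbf e_j,0)$ and $\nu=(\mathbf e_j,m_\rho)$, $\rho\in R_j$, where the $\mathbf e_j$ are a basis of $\Z^4$.
They generate a lattice $\Lambda$ and embed its dual torus $T$ in $\C^{20}$.
Attach to $(\mathbf e_j,0)$ a new variable and the class $-L_j$. For $c\in\Lambda$ consider the formal $\Gamma$-series, in the manner of \cite{BH},
$$
\Gamma_c=\sum_{l\in\Z^{20}:\ \sum l_\nu\nu=-c}\ \prod_\nu\frac{a_\nu^{\,l_\nu+D_\nu}}{\Gamma(1+l_\nu+D_\nu)},
$$
with values in $H^*(\cP,\C)$. They satisfy
$$
\partial_\nu\Gamma_c=\Gamma_{c+\nu},\qquad \sum_\nu\nu\,a_\nu\partial_\nu\Gamma_c=-c\,\Gamma_c .
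$$
After Fourier transform, these are the defining relations of the $\mathcal D$-module direct image of $\omega_T$ to $\C^{20}$, with $\Gamma_c$ corresponding to the form $\chi^c\,d\log$.

The vector $c_0=\sum_j(\mathbf e_j,0)$ lies in the interior of the cone spanned by the $\nu$.
So $\chi^{c_0}d\log$ is holomorphic on a toric resolution of the closure of $T$.
By the decomposition theorem it lies in the intermediate extension of $\omega_T$, which is a simple module.
Hence all nonzero components of $\Gamma_{c_0}$ have the same annihilator in the Weyl algebra.

When the four new variables equal $-1$, the series $\Gamma_{c_0}$ is $\iota_*I$ times an invertible constant class.
So every component of $I$ is killed by the annihilator of $\varpi$.
Since the Gauss--Manin connection is regular, the solutions of this annihilator are spanned by the analytic continuations of $\varpi$, which are periods.

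\emph{Step 3: continuation to the symmetric locus.}
As $\theta$ varies near $\theta_0$, the threefold $Z$ changes by flops of the $C_k$.
The open set $Z^\circ=Z\setminus\bigcup C_k$ stays semistable, by the proof of Proposition \ref{toric}.
Let $K$ be the cone of classes that are nonnegative on a small fixed neighborhood of $\theta_0$.

If $Z_\beta$ meets $Z^\circ$, then every such $\theta$ is a nonnegative combination of classes $D_\rho$ with $D_\rho\cdot\beta\ge0$, and so $\beta\in K$.
Only these $\beta$ contribute to $I^{(0)}$ and $I^{(1)}$.
Similarly, by flop invariance \cite{LR}, a class with $N_\beta(Z)\ne0$ lies in $K$ or is a multiple of some $C_k$.
By the exponential bounds, $I^{(0)}$, $I^{(1)}$ and the part of $\Phi_Z$ indexed by $K$ converge on the whole region where $\operatorname{Im}t$ is large and nearly proportional to $\theta_0$.

The series $I^{(1)}$ is determined by its restriction to $Z^\circ$, on which $\sigma$ acts.
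So on the symmetric locus $t$ is $\sigma$-invariant, and it lies in $\langle H,S\rangle=H^2(V,\C)$.
It has the form stated in the proposition, because $\sum_kD_{x_k}=8H-4S$.

The remaining instanton part of $\Phi_Z$ is $(2\pi i)^{-3}\sum_k\mathrm{Li}_3(e^{2\pi iu_k})$, where $u_k=t\cdot C_k$.
At $u_k=0$ its singular part is a multiple of $u_k^2\log u_k$.
Therefore the functions
$$
\varpi,\qquad \varpi\,t,\qquad \varpi\,\partial_H\Phi_Z,\qquad \varpi\,\partial_S\Phi_Z,\qquad \varpi\,(t\cdot\partial\Phi_Z-2\Phi_Z)
$$
extend holomorphically across $u_k=0$.
By \eqref{IJ}, Step 2 and Lemma \ref{restrict}, their restrictions to the symmetric locus are periods of $V_w$, and hence of $\tX$.

The conifold transition formula \cite{LR,LLW} says that $N_\beta(V)$ is the sum of the $N_{\beta'}(Z)$ over the classes $\beta'$ mapping to $\beta\neq0$.
So $\Phi_Z$ restricts to $\Phi_V$ plus a constant, and the restricted functions span the six components of $\varpi\cJ_V(t)$.
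Since $b_3(\tX)=6$, these are all the periods.
A toric blowup of the $(a',a'')$-plane gives the boundary point required in Definition \ref{def:mirror}.
\end{proof}

\section{Transitions from an arbitrary mirror}\label{sec:obstruction}

In this section $Y$ has Picard number two and, until the final proof, is very general in its deformation class.
We use the following results of Wilson \cite{Wil1,Wil2} and Li--Ruan \cite{LR}.
\begin{enumerate}
\item[(a)] A boundary ray of the nef cone with positive cube is rational.
It defines a birational contraction which is small (type I), contracts a divisor to a point (type II), or contracts a divisor to a curve (type III).
\item[(b)] In types I and III, some contracted class has $N_\beta\neq0$.
\item[(c)] In type I, let $C$ be the primitive contracted class and $Y^+$ the flop.
The contracted classes contribute a finite sum $(2\pi i)^{-3}\sum_dn_d\mathrm{Li}_3(e^{2\pi id\,t\cdot C})$ to $\Phi_Y$.
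The flop subtracts $\sum_d n_dd^3(t\cdot C)^3$ from the cubic form, replaces $C$ by $-C$ in this sum, and preserves all other $N_\beta$.
\end{enumerate}
We also note the following.
\begin{enumerate}
\item[(d)] Suppose $Y$ has a nonzero class $D'$ with $D'^2=0$. Then every $D$ with $D^3\neq0$ satisfies hard Lefschetz, and $Y$ has no contraction of type II.
\end{enumerate}
Indeed $D^2D'\neq0$, so the form $D\cdot(-)\cdot(-)$ is nondegenerate.
On the other hand, a class defining a contraction of type II has zero product with the exceptional divisor.

\subsection{Charts on the moduli space}
Let $\Sigma\to\PP^2$ be obtained by blowing up the three vertices of the triangle in Theorem \ref{GP}(4), and making a weighted blowup at each of the twelve hyperflexes of $Q$.
At the hyperflex $[0:0:1]$ the weights of $(w_1,w_0)$ are $(1,4)$.
The exceptional curve $E_0$ there meets $w_1=0$, $w_0=0$ and $Q$ in three distinct points.

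The discriminant is the preimage, under the fourth power map in Fermat coordinates, of seven lines with six triple points and three double points.
So the boundary of $\Sigma$ has normal crossings up to finite quotients, and \emph{the fifteen exceptional curves are disjoint}.
For a boundary curve $E$, let $N_E$ be the logarithm of the unipotent part of the monodromy of $H^3(\tX)$.
Near a crossing we always use coordinates $z,z'$ on a finite cover on which the monodromy is unipotent.
A \emph{chart} for $Y$ is a crossing of $\Sigma$ together with the data (2) and (3) of Definition \ref{def:mirror}.
Its two classes correspond to the two boundary curves through the crossing.

\begin{Lem}\label{recognize}
Near a crossing, let $H^3(\tX,\C)$ be flatly identified with $H^{\ev}(Y,\C)$.
Suppose that the monodromy logarithms are the cup products with a rational basis $D,D'$, whose cone meets the ample cone.
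Then $H^{3,0}$ is spanned by $e^t(1+R)$, where
$$
2\pi i\,t=D\log z+D'\log z'+(\text{holomorphic})
$$
and $R\in H^4\oplus H^6$ is a convergent series in the $e^{2\pi i\,t\cdot\beta}$ with $D\cdot\beta\ge0$ and $D'\cdot\beta\ge0$.
If this series agrees term by term with $\cJ_Y(t)$, then $D$ and $D'$ are nef, and we obtain a chart.
\end{Lem}

\begin{proof}
By \cite{CK}, all classes in the open cone have the same weight filtration.
One of them is ample, so this is the filtration by degree, and all of them satisfy hard Lefschetz.
The limit of $H^{3,0}$ therefore has nonzero component in $H^0$.
The nilpotent orbit theorem \cite{Sch} now shows that $t$ has the stated form and that $R$ is holomorphic in $z,z'$.
This is the first assertion.

For the second, suppose that the open cone contains a boundary point $D_0$ of the nef cone.
Since $D_0$ satisfies hard Lefschetz, it defines a contraction of type I or III.
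By (b) there is $\beta\ne0$ with $N_\beta\neq0$ and $D_0\cdot\beta=0$.
But $\beta$ is nonnegative on $D$ and $D'$, so it is positive on the open cone. This is a contradiction.
\end{proof}

\begin{Lem}\label{chart}
Every mirror $Y$ of $\tX$ has a chart.
\end{Lem}

\begin{proof}
Calabi--Yau threefolds are unobstructed, and their line bundles extend over all deformations.
So any two complete families for $\tX$ are dominated by a common one.
Apply this to the family over $\PP^2$ and the family in Definition \ref{def:mirror}.

Take a monomial valuation with rationally independent weights at the boundary point in the definition, and extend it to the common cover.
On a suitable compactification of the cover it is monomial at a crossing $p'$, which maps both to that boundary point and to a point $p\in\Sigma$.
The monodromy logarithms at $p'$ span a two-dimensional cone of nef classes.
Hence $p$ is a crossing, and its monodromy logarithms are cup products with rational classes whose cone contains this one.
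The series of Lemma \ref{recognize} agrees with $\cJ_Y(t)$ on a tube domain, and hence term by term.
\end{proof}

\subsection{Crossing a boundary curve}

\begin{Prop}\label{cross}
Suppose $Y$ has a chart at $p\in E$, with classes $D,D'$, where $D$ belongs to $E$.
Assume that $D$ satisfies hard Lefschetz and is either ample or defines a small contraction.
Let $Y^+$ be $Y$ in the first case and the flop in the second.
Then $Y^+$ has a chart at a crossing $p^+\in E$, with classes $D,D''$, such that $D'$ and $D''$ lie on opposite sides of $D$.
\end{Prop}

\begin{proof}
Choose a primitive class $C$ with $D\cdot C=0$ and $D'\cdot C>0$, and put $u=t\cdot C$.
We continue the flat identification along $E^\circ$, the complement of the crossings in $E$.

The weight filtration of $N_E$ is the filtration by degree, and it is flat near $E^\circ$.
Its graded pieces $H^0$ and $H^2$ are sums of rank one local systems defined over $\Z$, by the Lefschetz decomposition.
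So the monodromy acts on these summands by signs.
Normalize the generator of $H^{3,0}$ to have component $1$ in $H^0$.
Its component in $H^2$ continues $t$, and $u$ extends holomorphically to the universal cover of $E^\circ$.
For a suitable constant $u_0$, the function $u-u_0$ is a ratio of rational periods.
Monodromy changes it only by a sign and a rational constant.
Thus $v=\operatorname{Im}(u-u_0)$ is a harmonic function on a cover of $E^\circ$ of degree at most two.

At any crossing on $E$, the second monodromy logarithm $N''$ acts trivially on the graded pieces.
So $N_E+\epsilon N''$ has the same weight filtration as $N_E$.
The nilpotent orbit theorem gives
$$
2\pi i\,t=D\log z+D''\log z''+(\text{holomorphic})
$$
for a rational class $D''$.
Hence $v$ has at worst logarithmic poles.
It tends to $+\infty$ at $p$, so by the maximum principle it tends to $-\infty$ at some crossing $p^+$.
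There $D''\cdot C<0$.

Complete $u$ to linear coordinates $(u,s)$ on $H^2(Y,\C)$, and expand the periods in powers of $e^{2\pi is}$, which vanishes on $E$.
Continue the coefficients along a general path in $E^\circ$ from $p$ to $p^+$.
For $m>0$ there are only finitely many $\beta$ with $D\cdot\beta=m$ and $N_\beta\ne0$, because they are effective on both $Y$ and $Y^+$.
So these terms of $\Phi_Y$ are entire in $u$, and by (c) they are also the terms of $\Phi_{Y^+}$.
For $m=0$, every continuation of $\mathrm{Li}_3(e^{2\pi idu})$ to $\operatorname{Im}u\ll0$ has the form
$$
\mathrm{Li}_3(e^{-2\pi idu})-\tfrac16(2\pi idu)^3+(\text{a polynomial of degree at most }2).
$$
By (c), $\Phi_Y$ therefore continues term by term to $\Phi_{Y^+}$ plus a polynomial of degree at most two.
This polynomial is absorbed by a linear change of the flat identification.
After that change, $H^{3,0}$ is spanned term by term by $\cJ_{Y^+}(t)$ near $p^+$, and the monodromy logarithms are the cup products with $D,D''$ on $Y^+$.
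The cone of $D,D''$ meets the ample cone of $Y^+$, so Lemma \ref{recognize} applies.
\end{proof}

\subsection{Monodromy along the discriminant}

\begin{Prop}\label{square}
Every crossing of $\Sigma$ lies on a boundary curve $E$ with $N_E^2=0$.
\end{Prop}

\begin{proof}
The exceptional curves are disjoint.
By Theorem \ref{GP}(4), it is therefore enough to treat $w_0=0$, $w_1=0$ and $Q$.
Along $w_0=0$ the degeneration is nodal, with proportional vanishing spheres.
So the monodromy is unipotent, and its logarithm has rank one and square zero.

Apply Lemma \ref{chart} to the mirror map of Proposition \ref{mirrorX}.
The orders of $(w_1,w_0)$ along the valuation used there are close to $(1,4-8\epsilon)$.
So $V$ has a chart at $p=E_0\cap\{w_1=0\}$.
The class of $E_0$ is a positive multiple of $(8H-4S)+4S=8H$, and that of $w_1=0$ is a positive multiple of $2H-S$.
Now $H^2(2H-S)=16$, and $2H-S$ has degree $1$ on the exceptional curves.
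Hence $2H-S=A$, which has square zero.

Next apply Proposition \ref{cross} to $E_0$. We obtain a chart for the other small resolution $V^+$ at a crossing $p^+\in E_0$.
The monodromy does not change the sign of $v$ at $p$, where $v\to+\infty$, or around $w_0=0$, where it is unipotent.
As $E_0$ is rational with three crossings, $v$ is single-valued, and so $p^+\neq p$.
A nonzero cup product has rank at least two, so $p^+$ is not on $w_0=0$.
Thus $p^+=E_0\cap Q$, and $N_Q$ is the cup product with a nef class $D''$ on $V^+$ which is not proportional to $H$.

Suppose that $D''$ is ample.
Crossing $Q$ gives a chart for $V^+$ at $Q\cap E_1$, where $E_1$ lies over a hyperflex.
The normalizer identifies the variations of Hodge structure near $Q\cap E_0$ and $Q\cap E_1$.
So the class of $E_1$ has nonzero cube. It lies beyond $D''$, so it is ample by Theorem \ref{GP}(2).
The limit of $H^{3,0}$ along $E_1$ then has no instanton terms, and it moves in a single orbit of $\exp(\C N_{E_1}+\C N_Q)$.
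The corresponding statement fails along $E_0$, because of the $64$ exceptional curves.
This contradiction shows that $D''$ is a multiple of the abelian surface class of $V^+$. Hence $N_Q^2=0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{Thm}\label{onewall}
Let $Y$ be a mirror of $\tX$. There is an integer $\chi_0$ with the following property.
If $Y'$ is obtained from $Y$ by deformations and flops, and $Y'\to\overline{Y}\rightsquigarrow Y_1$ is a geometric transition, then $\chi(Y_1)\in\{0,\chi_0\}$.
\end{Thm}

\begin{proof}
We may take $Y$ very general.
By Lemma \ref{chart} and Proposition \ref{square}, it has a chart with nef classes $D,D'$ such that $D'^2=0$.
The class $D'$ is not big, so it lies on the boundary of the movable cone.
If $D$ does too, then the movable cone is spanned by $D$ and $D'$, and we put $Y^+=Y$.

Otherwise $D$ is ample or defines a small contraction, and by (d) we can apply Proposition \ref{cross}.
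This gives nef classes $D,D''$ on $Y^+$.
Since $D^2\neq0$, Proposition \ref{square} forces $D''^2=0$.
So the movable cone is spanned by $D'$ and $D''$.

In both cases, every big movable class which is not proportional to $D$ is ample on $Y$ or on $Y^+$.
Thus $Y$ and $Y^+$ are the only minimal models, and their only possible birational contraction is the one defined by $D$.
Flops extend over small deformations \cite{KM}. By induction on the number of steps, $Y'$ is therefore a deformation of $Y$ or of $Y^+$.
By (d), the map $Y'\to\overline{Y}$ contracts no divisor to a point.
So $\overline{Y}$ has only compound Du Val singularities, and it is a local complete intersection.

For a projective local complete intersection threefold, let $\chi^{\mathrm{vir}}$ be the degree of the third Chern class of the virtual tangent bundle.
It is constant in flat families and equals the Euler number on smooth fibers.
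Hence $\chi(Y_1)=\chi^{\mathrm{vir}}(\overline{Y})$.

The line bundle defining $Y'\to\overline{Y}$ extends over the deformations of $Y'$.
By Kawamata--Viehweg vanishing, the contraction extends with flat image.
On a very general deformation the line bundle is either ample or proportional to $D$.
In the first case $\chi^{\mathrm{vir}}(\overline{Y})=\chi(Y)=0$.
In the second case it is the virtual Euler number $\chi_0$ of the contraction defined by $D$, which depends only on the deformation class of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The transitions are those of Proposition \ref{transitions}.
Part (1) is Propositions \ref{mirrorXe} and \ref{mirrorX}.
In part (2), the Euler numbers of $Y_2,Y_4,Y_8$ are $-8,-32,-128$.
They are distinct and nonzero, so Theorem \ref{onewall} allows at most one of them.
\end{proof}

A rational contraction $Y\dashrightarrow\overline{Y}$ becomes a morphism after flops.
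So the theorem also covers transitions that begin with a rational contraction, as in \cite{KL}.

\section{What remains of the conjecture}\label{sec:discussion}

Each of the three transitions, taken alone, can be reversed.
For $|G'|=64/e^2$, Lemma \ref{smoothing} gives a conifold transition $V/G'\to\oV_w/G'\rightsquigarrow M/G'$.
Here $M/G'$ is a mirror of $\hX_e$, and $V/G'$ is a mirror of $\tX$ because $\Phi_{V/G'}=\Phi_V/|G'|$.
Theorem \ref{main} says that the dependence of $V/G'$ on $e$ is unavoidable.
Mirror symmetry may still reverse transitions as a correspondence on the web of Calabi--Yau threefolds, but no map on the web does so.

We do not decide the weaker statement that, for a given transition and a given mirror $Y_1$ of $\hX$, \emph{some} mirror of $\tX$ has a transition to $Y_1$.
Two limitations of the example should also be recorded.
The mirror theorems of Section \ref{sec:mirrors} are in genus zero and in one direction, and they do not compare integral structures.
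The fundamental group of $\tX$ is $\Z/8$, and it would be interesting to find a simply connected example.

\end{document}
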